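\documentclass[11pt,leqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{plain}
\newtheorem{lem}[ex]{Lemma}
\newtheorem{prop}[ex]{Proposition}
\newtheorem{thm}[ex]{Theorem}
\newtheorem{cor}[ex]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{conv}{Convention}
\newtheorem*{orgnot}{Organization and Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lgp}{\mathcal{L}_{\mathrm{gp}}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dd}{d}
\DeclareMathOperator{\Zent}{Z}
\DeclareMathOperator{\Cen}{C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\St}{St}

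\begin{document}

\title[Finite axiomatizability of $p$-adic analyticity]{Finite
  axiomatizability of $p$-adic analyticity \\ for finitely generated
  pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  By the work of Lazard and of Lubotzky and Mann, a pro-$p$ group is
  $p$-adic analytic precisely when its Pr\"ufer rank is finite.  Conte
  and Klopsch showed that each individual value of the rank is
  described by a sentence in the first-order language of groups.  They
  asked whether, among $d$-generator pro-$p$ groups, finiteness of the
  rank is described by a set of sentences, or perhaps by one sentence.

  We prove that one sentence suffices and that it need not depend
  on~$d$: for every prime $p$ there is a sentence $\sigma_p$ whose
  finitely generated pro-$p$ models are exactly the $p$-adic analytic
  pro-$p$ groups.  The main step is to find a sentence which is true
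  in all finite $p$-groups and forces a finitely generated pro-$p$
  group to be virtually abelian.  This also settles the pro-$p$
  version of a question of Sabbagh: a finitely generated pro-$p$ group
  which satisfies the first-order theory of finite groups is finite.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{La65}, Lazard gave a group-theoretic description of the
compact groups that carry a $p$-adic analytic structure.  Lubotzky and
Mann~\cite{LuMa87} recast his criterion in terms of the (Pr\"ufer)
rank
\[
  \rk(G) = \sup \{ \dd(H) \mid H \le_\mathrm{o} G \},
\]
where $\dd(H)$ is the least number of topological generators of~$H$: a
pro-$p$ group is $p$-adic analytic if and only if its rank is finite.
Many other characterizations are collected in~\cite{DDMS99}.  They
typically refer to all open subgroups, or to infinitely many terms of
a filtration, or to an unspecified integer.  We are concerned with
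whether analyticity can be expressed in the first-order language of
groups $\Lgp$, where one may quantify over group elements only.

Macpherson and Tent~\cite{MaTe16} characterized analytic pro-$p$
groups by the model-theoretic property NIP, after adding to the
language a sort that indexes all open subgroups.  The systematic study
of single $\Lgp$-sentences in profinite groups was begun by Nies,
Segal and Tent~\cite{NST21}.  They showed, among other things, that a
bound on the rank of a pro-$p$ group can be expressed up to an error
term.  Conte and Klopsch~\cite{CoKl24} removed the error term: for
each $r$ there is a sentence which picks out the pro-$p$ groups of
rank exactly~$r$.

These results describe the analytic groups by an infinite disjunction.
As observed in~\cite{CoKl24}, the Feferman--Vaught
theorem~\cite{FeVa59} rules out an axiomatization of finite rank
within the class of all pro-$p$ groups.  The obstruction comes from
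infinite cartesian products, which are not finitely generated.  Conte
and Klopsch therefore asked, at the end of their introduction, whether
finite rank can be axiomatized among the pro-$p$ groups with
$\dd(G) \le d$, by a set of sentences $\Sigma_{p,d}$ or possibly by a
single sentence.  Our main theorem answers the stronger form of this
question, uniformly in~$d$.

\begin{thm} \label{thm:main} For every prime $p$ there is an
  $\Lgp$-sentence $\sigma_p$ such that the following conditions on a
  finitely generated pro-$p$ group $G$ are equivalent:
  \begin{enumerate}
  \item[(i)] $G$ has finite rank, that is, $G$ is $p$-adic analytic.
  \item[(ii)] $G \models \sigma_p$.
  \end{enumerate}
\end{thm}

No bound on the rank, the dimension or the number of generators
enters.  The dependence on $p$ cannot be avoided; see
Proposition~\ref{prop:primes}.  For pro-$p$ groups the condition
$\dd(G) \le d$ is expressed by a sentence~\cite[Section~5]{NST21}, so
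we obtain the following.

\begin{cor} For every $d \in \N$, the class of $d$-generator $p$-adic
  analytic pro-$p$ groups is finitely axiomatizable within the class
  of all pro-$p$ groups.
\end{cor}

The main difficulty is caused by finite groups.  The sentence
$\sigma_p$ has to be true in every finite quotient of every pro-$p$
group, and yet false in each finitely generated inverse limit of
infinite rank.  We deal with this difficulty first.

\begin{thm} \label{thm:finite} For every prime $p$ there is an
  $\Lgp$-sentence $\theta_p$ such that
  \begin{enumerate}
  \item[(i)] every finite $p$-group satisfies $\theta_p$;
  \item[(ii)] every finitely generated pro-$p$ group satisfying
    $\theta_p$ is virtually abelian.
  \end{enumerate}
\end{thm}

One cannot replace `virtually abelian' by `finite'.  Szmielew's
invariants~\cite{Sz55} show that a given sentence does not distinguish
$C_{p^n}^{\,n}$ from $\Z_p \times C_{p^n}^{\,n}$ once $n$ is large.
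With infinitely many sentences the situation is different.  Call a
group \emph{pseudofinite} if it satisfies every sentence that is true
in all finite groups.  Sabbagh asked whether a finitely generated
abstract group with this property must be finite; see the
survey~\cite{Ma18}.  Positive answers are known under additional
hypotheses, such as solubility (Kh\'elif; see~\cite{OuPo13}), finite
rank~\cite{Pa18} or chain conditions on centralizers
(see~\cite{HeKa26}).  For topologically finitely generated pro-$p$
groups we need no such hypothesis.

\begin{thm} \label{thm:sabbagh} Every finitely generated pseudofinite
  pro-$p$ group is finite.
\end{thm}

The corresponding assertion for profinite groups is false:
by~\cite{FeVa59}, the procyclic group $\prod_p C_p$ is pseudofinite.

\smallskip

The proof of Theorem~\ref{thm:finite} uses two features of a finite
$p$-group: non-trivial normal sections contain central elements, and
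families of subsets have minimal members.  In a putative
counterexample, the first feature supplies many elements with finite
conjugacy class.  Compactness lets us store infinitely many of them in
a single convergent product.  With such products as parameters, and
using finite generation, we define an infinite descending chain of
open subgroups, which contradicts the second feature.  For
Theorem~\ref{thm:main} we show that a fixed stock of formulas,
independent of the dimension, defines enough powerful sections in
every analytic group.  The sentence $\theta_p$ then takes care of the
finite quotients that remain.

Our argument depends on infinite products and does not answer
Sabbagh's original question about abstract groups.  It also leaves
open whether Theorem~\ref{thm:main} extends to pro-$\pi$ groups for a
finite set of primes~$\pi$.  We have not tried to minimize the
quantifier complexity of~$\sigma_p$.

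\begin{rem}
  Theorems~\ref{thm:main} and~\ref{thm:finite} do not use the
  classification of finite simple groups.  Theorem~\ref{thm:sabbagh}
  uses Wilson's first-order criterion for solubility~\cite{Wi06}, in
  order to pass from finite groups to finite $p$-groups.  Centralizers
  of conjugacy classes, our basic definable subgroups, are a standard
  tool.  They play a leading role, for instance, in the recent
  axiomatization of solubility for linear groups by Borhani and
  Martin~\cite{BoMa26}.
\end{rem}

\begin{orgnot}
  Section~\ref{sec:abelian} contains the proofs of
  Theorems~\ref{thm:finite} and~\ref{thm:sabbagh}.
  Section~\ref{sec:powerful}, which is independent of
  Section~\ref{sec:abelian}, is about groups of finite rank.  The two
  parts are combined in Section~\ref{sec:main} to prove
  Theorem~\ref{thm:main}.

  Generation and derived subgroups are meant in the topological sense.
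  For $a,g \in G$ and $A \subseteq G$ we put
  \[
    N(a) = \Cen_G(a^G), \qquad [A,g] = \{ [x,g] \mid x \in A \},
    \qquad A^\circ = \{ x \in A \mid x^G \text{ is finite} \}.
  \]
  Thus $N(a)$ is a closed normal subgroup, and it is open if and only
  if $a \in G^\circ$.  The subgroup $G^\circ$ need not be closed.  We
  often use the elementary fact that, for normal subgroups $B \le A$,
  a group which centralizes both $B$ and $A/B$ induces an abelian
  group of automorphisms on~$A$.
\end{orgnot}

\section{Detecting virtually abelian groups} \label{sec:abelian}

A subset of a group $G$ is \emph{$n$-definable} if it is the solution
set $\varphi(G,\mathbf{a})$ of a formula $\varphi$ of length at
most~$n$, with parameters $\mathbf{a}$ from~$G$.  A family of subsets
is $n$-definable if it has the form
$\{ \varphi(G,\mathbf{a},\mathbf{b}) \mid G \models
\psi(\mathbf{a},\mathbf{b}) \}$, with $\mathbf{a}$ fixed and
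$\varphi,\psi$ of length at most~$n$.  We call a finitely generated
pro-$p$ group $G$ \emph{$n$-admissible} if it has the following two
properties.
\begin{enumerate}
\item[(M)] Every non-empty $n$-definable family of subsets of $G$ has
  a minimal member with respect to inclusion.
\item[(Z)] If $B \lneq A$ are $n$-definable closed normal subgroups
  of~$G$, then $A/B$ contains an element of order $p$ that is central
  in~$G/B$.
\end{enumerate}
Up to renaming variables, these conditions involve finitely many
formulas.  So they are implied by a sentence which is true in all
finite $p$-groups.  To prove Theorem~\ref{thm:finite} we must find an
$n$ for which all $n$-admissible groups are virtually abelian.

\begin{conv}
  A statement about `an admissible group $G$ and a definable
  subgroup~$A$' means: for every $k$ there is $n = n(p,k)$ such that
  the statement holds whenever $G$ is $n$-admissible and $A$ is
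  $k$-definable.  Such an $n$ exists because each proof applies (M)
  and (Z) to finitely many formulas, built from the formula for $A$ in
  a way that does not depend on~$G$.  In the recursive constructions
  below only the parameters vary, never the formulas.  In the same
  sense, admissibility passes to quotients by definable closed normal
  subgroups.
\end{conv}

\begin{ex} \label{ex:envelope} The subgroup $N(a)$ is defined by
  $\forall y \colon [x,a^y]=1$.  Further definable closed normal
  subgroups arise as intersections, products, centres, centralizers of
  definable normal subsets, and preimages from definable quotients.

  For instance, suppose that $\langle b^G \rangle$ is nilpotent of
  class at most~$2$.  This is a first-order condition on~$b$, although
  $\langle b^G \rangle$ need not be definable.  Let $C$ be the
  centralizer of $\{ [b^x,b^y] \mid x,y \in G \}$ and let
  $B = \Zent(C)$.  Then $b \in C$, and $B$ contains every $[b^x,b^y]$.
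  Working in $G/B$, put $A/B = C/B \cap \Zent(N(bB))$.  Then $A$ is a
  definable closed normal subgroup of class at most~$2$ which
  contains~$b$.
\end{ex}

A sequence $(b_j)_{j \in \N}$ in $G^\circ$ is \emph{sparse} if there
are open normal subgroups $V_1 \ge V_2 \ge \ldots$ with trivial
intersection such that, for all~$j$, the class $b_j^{\,G}$ maps
injectively into $G/V_j$ and $b_{j+1} \in V_j$.  In a finitely
generated pro-$p$ group, a recursively chosen sequence in $G^\circ$ is
sparse provided that each term is taken close enough to~$1$.  For
$I \subseteq \N$ we write $b_I = \prod_{j \in I} b_j$, with the
factors in increasing order; this product converges.

\begin{lem} \label{lem:sparse} Let $G$ be a pro-$p$ group.

  \textup{(i)} If $b^G$ maps injectively into $G/V$, where
  $V \trianglelefteq_\mathrm{o} G$, then $N(bc) = N(b) \cap N(c)$ for
  all $c \in V$.

  \textup{(ii)} If $(b_j)$ is sparse, then
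  $N(b_I) = \bigcap_{j \in I} N(b_j)$ for all $I \subseteq \N$.
\end{lem}

\begin{proof}
  If $g$ centralizes $bc$, then $b^g \equiv b$ modulo~$V$.  Hence
  $b^g = b$ and $c^g = c$.  Taking normal cores gives~(i).  Splitting
  off one factor at a time, we obtain $N(b_I) \le N(b_j)$ for
  $j \in I$.  The reverse inclusion in (ii) holds by continuity.
\end{proof}

The next result is the source of our contradictions.

\begin{prop} \label{prop:no-product} An admissible group $G$ has no
  sparse sequence $(b_j)$ such that, for every~$j$, the image of
  $\bigcap_{i \ne j} N(b_i)$ in $G/N(b_j)$ is non-abelian.
\end{prop}

\begin{proof}
  Suppose that $(b_j)$ is such a sequence.

  \medskip

  \noindent \emph{Step 1.}  We find a definable section which is a
  cartesian product of finite non-abelian groups.  Put
  \[
    T_m = \bigcap_{j \ge m} N(b_j), \qquad W_m = \bigcap_{j < m}
    N(b_j), \qquad T = \overline{\bigcup\nolimits_m T_m}.
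  \]
  The open subgroups $W_m$ descend to $T_1 \le T$, so
  $\bigcap_m TW_m = T$.  We can choose $n_1 < n_2 < \ldots$ such that
  \begin{equation} \label{equ:blocks} T \le T_{n_{k+1}} W_{n_k} \qquad
    \text{and} \qquad \bigcap_{n_k \le j < n_{k+1}} N(b_j) \le T
    W_{n_k}.
  \end{equation}
  Indeed, given $n_k$, the first inclusion holds for large $n_{k+1}$
  because $G/W_{n_k}$ is finite, and the second by compactness.  Set
  \[
    O_k = \bigcap_{n_{2k} \le j < n_{2k+1}} N(b_j), \qquad O_S =
    \bigcap_{k \in S} O_k \quad (S \subseteq \N), \qquad K_k =
    TO_k/O_k.
  \]
  By Lemma~\ref{lem:sparse}, each $O_S$ has the form $N(g)$.  The
  second inclusion in \eqref{equ:blocks} shows that $O_S \le T$
  whenever $S$ is infinite.

  The first inclusion gives $T = T_{n_{2k}} (T \cap W_{n_{2k-1}})$.
  Here $T_{n_{2k}} \le O_k$ and
  $W_{n_{2k-1}} \le O_1 \cap \dots \cap O_{k-1}$.  Hence
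  $T \cap O_1 \cap \dots \cap O_{k-1}$ maps onto~$K_k$.  By induction
  and compactness, the natural $G$-equivariant map
  \[
    T/O_\N \longrightarrow \prod\nolimits_{k \in \N} K_k
  \]
  is an isomorphism.  It follows that $T = O_{2\N}\, O_{2\N-1}$ is
  definable.  Moreover, $K_k$ is non-abelian, because for $j = n_{2k}$
  we have $O_k \le N(b_j)$ and $\bigcap_{i \ne j} N(b_i) \le T$.

  We replace $G$ by $G/O_\N$.  Now $G$ has a definable normal subgroup
  $K = \prod_k K_k$ whose factors are finite, non-abelian and normal
  in~$G$.

  \medskip

  \noindent \emph{Step 2.}  We find distinct open normal subgroups
  $E_k$ such that, for every $S \subseteq \N$, the family
  $\{ E_k \mid k \in S \}$ is definable, by formulas independent
  of~$S$.

  For $u = (u_k) \in K$ we have $N(u) = \bigcap_k N(u_k)$.  Put
  \[
    c(u) = K \cap N(u) = \prod\nolimits_k \big( K_k \cap N(u_k) \big).
  \]
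  The $k$th factor equals $K_k$ if and only if $u_k \in \Zent(K_k)$.
  Among the elements of $K_k \smallsetminus \Zent(K_k)$ choose $v_k$
  with $K_k \cap N(v_k)$ maximal, and put
  $v_S = \prod_{k \in S} v_k$.  By maximality,
  \[
    \{ c(u) \mid u \in K,\; c(v_S) \le c(u) \ne K \} = \{ c(v_{S'})
    \mid \varnothing \ne S' \subseteq S \}.
  \]
  The left-hand side is a definable family.  Hence so is the family of
  its maximal members, which is $\{ c(v_k) \mid k \in S \}$.

  Next consider the family $\{ N(u) \mid u \in K,\; c(u) = c(v_k) \}$.
  If $c(u) = c(v_k)$, then also $c(u_k) = c(v_k)$, and
  $N(u) \le N(u_k)$.  So this family has maximal members, and they are
  among the finitely many open subgroups $N(w)$ with $w \in K_k$.  Let
  $E_k$ be the intersection of the maximal members.  Then $E_k$ is
  open, normal and defined uniformly in terms of~$c(v_k)$.  The $E_k$
  are distinct, because $K \cap E_k = c(v_k)$.

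  \medskip

  \noindent \emph{Step 3.}  Each $E_k$ lies in only finitely many
  subgroups of~$G$.  By repeated use of the pigeonhole principle we
  find a subsequence $F_1, F_2, \ldots$ of $(E_k)$ such that, for
  $i<j$, the product $P_i = F_i F_j$ depends only on~$i$.  Then
  $P_{i+1} = F_{i+1}F_{i+2} \le P_i$.  By Step~2 the family
  $\{ F_i \mid i \in \N \}$ is definable, and so is the family
  $\{ P_i \mid i \in \N \}$ of products of two distinct members.  By
  (M), the chain $(P_i)$ is eventually constant, with value~$P$ say.

  The open subgroup $P$ is finitely generated, so it has only finitely
  many maximal open subgroups.  One of them contains infinitely many
  of the~$F_i$.  This contradicts the equality $F_iF_j = P$ for all
  large $i < j$.
\end{proof}

\begin{lem} \label{lem:virt-ab} Let $G$ be a finitely generated
  pro-$p$ group and $A \trianglelefteq_\mathrm{c} G$.  Suppose that
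  $G/\Cen_G(A)$ is virtually abelian, that $\Cen_G(A/\Zent(A))$ is
  open, and that
  \begin{enumerate}
  \item[$(*)$] each non-trivial member of the family
    $\{ [A,g] \mid g \in G \}$ contains a minimal non-trivial member.
  \end{enumerate}
  Then $\Cen_G(A)$ is open.
\end{lem}

Note that $(*)$ follows from (M) if $G$ is admissible and $A$ is
definable.

\begin{proof}
  Put $C = \Cen_G(A)$.  Choose $S \trianglelefteq_\mathrm{o} G$ with
  $C \le S \le \Cen_G(A/\Zent(A))$ and $S/C$ torsion-free.  By
  compactness there is an open normal subgroup $V \le S$ with
  $\Cen_G(AV/V) \le S$.  If $C$ is not open, pick
  $g \in V \smallsetminus C$ and a minimal non-trivial member
  $B = [A,h] \subseteq [A,g] \subseteq V$.  Then
  $h \in S \smallsetminus C$, and so $h^p \notin C$.

  The map $a \mapsto [a,h]$ is a homomorphism $A \to \Zent(A)$.  Thus
  $B$ is a closed abelian subgroup normalized by~$h$.  From
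  $[a,h^p] = [a,h]^{1+h+\dots+h^{p-1}}$ we obtain
  \[
    \{1\} \ne [A,h^p] \subseteq B^p [B,h] \subsetneq B,
  \]
  where the last inclusion is proper because $G$ is a pro-$p$ group.
  This contradicts the minimality of~$B$.
\end{proof}

To build sparse sequences we need elements with large finite conjugacy
classes.  Applying (Z) repeatedly would use formulas of unbounded
length.  The following argument avoids this.

\begin{lem} \label{lem:supply} Let $G$ be admissible and let
  $A \trianglelefteq_\mathrm{c} G$ be definable and abelian, with
  $\Cen_G(A)$ not open.  For all $b \in A^\circ$ and
  $V \trianglelefteq_\mathrm{o} G$ there is $c \in A^\circ \cap V$
  with $N(b) \not\le N(c)$.
\end{lem}

\begin{proof}
  Suppose that the assertion fails for $b$ and~$V$.  The definable
  subgroup $B = \Cen_A(N(b))$ then satisfies
  $A^\circ \cap V \le B \le A^\circ$, so $A^\circ/B$ is finite.

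  Let $\Delta$ be the group of elements of $A/B$ that have finite
  order and finite conjugacy class.  We claim that
  $\Delta \le A^\circ/B$.  Let $aB \in \Delta$, say $a^{p^m} \in B$,
  and choose $U \le_\mathrm{o} N(b)$ centralizing~$aB$.  Then
  $u \mapsto [a,u]$ is a continuous homomorphism $U \to B$, and
  $[a,u]^{p^m} = [a^{p^m},u] = 1$.  Since $U$ is finitely generated,
  the image is finite.  So $a \in A^\circ$, as claimed.  In
  particular, $\Delta$ is finite.

  It suffices to show that $\Cen_G(A/B)$ is open.  For then an open
  subgroup centralizes both $B$ and $A/B$, so $G/\Cen_G(A)$ is
  virtually abelian, and Lemma~\ref{lem:virt-ab} gives a
  contradiction.  For the rest of the proof we write $G$ and $A$ in
  place of $G/B$ and $A/B$.  Choose $H \trianglelefteq_\mathrm{o} G$
  with $H \cap \Delta = 1$.  We show that $H$ centralizes~$A$.

  Assume otherwise.  For $a \in A$ put $A(a) = \Cen_A(N(a))$.  This is
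  a definable closed normal subgroup containing~$a$.  Among the
  elements $a \in A$ not centralized by~$H$, choose one for which the
  finite group $A(a)H/H$ has least order.  Pick $g \in H$ with
  $[a,g] \ne 1$, and put
  \[
    D = A(a) \cap N(g) \lneq A(a), \qquad M = \Cen_G(D) \supseteq g^G.
  \]
  By (Z) there is $z \in A(a) \smallsetminus D$ such that $zD$ has
  order $p$ and is central in $G/D$.  Since $M$ centralizes~$D$, the
  map
  \[
    \delta \colon M \to D, \qquad x \mapsto [z,x]
  \]
  is a $G$-equivariant homomorphism, and its image has exponent
  dividing~$p$.  As $z \notin N(g)$, the map $\delta$ is non-trivial
  on a conjugate of~$g$, and hence on $g$ itself.

  Thus $a' = \delta(g)$ is an element of order $p$ in $D \cap H$.  It
  does not lie in $\Delta$, so it is not centralized by~$H$.  Further,
  $N(a')$ contains $N(a)$ and $g^G$, whence $A(a') \le D$.  The choice
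  of $a$ now forces $A(a)H = DH$.  So $z \in Dz'$ for some $z' \in H$,
  and $\delta(x) = [z',x] \in H$ for all $x \in M$.  We have found a
  non-trivial definable closed normal subgroup $\delta(M)$ inside
  $A \cap H$.  By (Z) it contains a central element of order~$p$,
  contrary to $H \cap \Delta = 1$.
\end{proof}

\begin{prop} \label{prop:class-two} Let $G$ be admissible and let
  $A \trianglelefteq_\mathrm{c} G$ be definable and nilpotent of class
  at most~$2$.  Then $\Cen_G(A)$ is open.
\end{prop}

\begin{proof}
  It suffices to treat abelian~$A$.  Indeed, in general the abelian
  case shows that an open subgroup centralizes $\Zent(A)$ and
  $A/\Zent(A)$, and then Lemma~\ref{lem:virt-ab} applies.  So let $A$
  be abelian and assume that $\Cen_G(A)$ is not open.

  Call a subgroup $M$ \emph{good} if it is not open and
  $M = N(b_\N) = \bigcap_j N(b_j)$ for some sparse sequence $(b_j)$ in
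  $A^\circ$.  As the $b_j$ lie in $\Cen_A(M)^\circ$, a good subgroup
  satisfies
  \begin{equation} \label{equ:good} M = \Cen_G \big( \Cen_A(M)^\circ
    \big).
  \end{equation}

  \smallskip

  \noindent \emph{Step 1.}  Let $M$ be $\Cen_G(A)$, or a non-open
  subgroup $N(a)$ with $a \in A$.  We claim that $M$ lies in a good
  subgroup.  The group $D = \Cen_A(M)$ is definable and
  $\Cen_G(D) = M$.  Applying Lemma~\ref{lem:supply} to $D$, we choose
  a sparse sequence in $D^\circ$ with
  $N(b_1 \cdots b_j) \not\le N(b_{j+1})$ for all~$j$.  Then $N(b_\N)$
  contains $M$ and is not open.

  \medskip

  \noindent \emph{Step 2.}  Every good $M$ lies in a good subgroup
  $M^*$ with $M^*/M$ non-abelian.  To see this, put $D = \Cen_A(M)$
  again.  By Lemma~\ref{lem:virt-ab}, the group $G/M$ is not virtually
  abelian.  Hence the definable family
  \[
    \{ N(a) \mid a \in D,\; N(a)/M \text{ is non-abelian} \}
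  \]
  includes $N(a)$ for every $a \in D^\circ$.  Let $N(a)$ be a minimal
  member.  If $a \in D^\circ$, then Lemmas~\ref{lem:supply}
  and~\ref{lem:sparse} provide $c \in D^\circ$ with
  $N(ac) = N(a) \cap N(c) \lneq N(a)$, which is impossible.  So $N(a)$
  is not open, and by Step~1 it lies in a good subgroup~$M^*$.

  \medskip

  \noindent \emph{Step 3.}  We obtain good subgroups
  $M_1 \le M_2 \le \ldots$ with all $M_{i+1}/M_i$ non-abelian.  The
  subgroups $A_i = \Cen_A(M_i)^\circ$ form a descending chain.  We
  construct indices $i(1) < i(2) < \ldots$ and a sparse sequence with
  $b_j \in A_{i(j)}$.

  Suppose that the terms before the $j$th have been chosen.  Put
  $W = \bigcap_{l<j} N(b_l)$, and let $V$ be the open normal subgroup
  in which $b_j$ has to lie.  As $G/W$ and $G/V$ are finite, we can
  take $i = i(j)$ so large that $M_iW = M_{i+1}W$ and
  $A_iV = A_{i+1}V$.  With $L_j = M_{i+1} \cap W$, this gives
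  \[
    M_{i+1} = M_i L_j \qquad \text{and} \qquad A_i = A_{i+1}(A_i \cap
    V).
  \]
  By the first equation, $[L_j,L_j] \not\le M_i$.  So $[L_j,L_j]$ acts
  non-trivially on $A_i$, by~\eqref{equ:good}.  Since $L_j$
  centralizes $A_{i+1}$, the second equation provides
  $b_j \in A_i \cap V$ which is not centralized by $[L_j,L_j]$.

  For the resulting sequence we have $L_j \le N(b_l)$ whenever
  $l \ne j$.  For $l<j$ this holds because $L_j \le W$, and for $l>j$
  because $b_l \in A_{i(j)+1}$.  The image of $L_j$ in $G/N(b_j)$ is
  non-abelian.  This contradicts Proposition~\ref{prop:no-product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
  Let $G$ be admissible.  We first claim that there is
  $V \trianglelefteq_\mathrm{o} G$ such that $\langle b^G \rangle$ has
  class at most $2$ for all $b \in V^\circ$.  Otherwise we can choose
  a sparse sequence with $b_j \in \bigcap_{l<j} N(b_l)$ such that none
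  of the groups $B_j = \langle b_j^{\,G} \rangle$ has class at
  most~$2$.  These groups commute with one another, so
  $B_j \le \bigcap_{l \ne j} N(b_l)$.  The image of $B_j$ in
  $G/N(b_j)$ is isomorphic to the non-abelian group $B_j/\Zent(B_j)$.
  Proposition~\ref{prop:no-product} excludes this.

  By continuity, $\langle b^G \rangle$ has class at most $2$ for every
  $b$ in the closure of~$V^\circ$.  By Example~\ref{ex:envelope} and
  Proposition~\ref{prop:class-two}, every such $b$ lies in~$G^\circ$.
  So $V^\circ$ is closed.  It has finite index in $G^\circ$, which is
  therefore closed as well.

  We now use the familiar category argument for profinite FC-groups;
  compare~\cite{Sh94}.  The compact group $G^\circ$ is the union of
  the countably many closed subgroups $\Cen_G(W)$, where
  $W \le_\mathrm{o} G$.  By Baire's theorem one of them has finite
  index in~$G^\circ$.  It follows that $U = \Cen_G(G^\circ)$ is open.

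  Let $h \in U$ and consider the definable closed normal subgroup
  $D = \Cen_G(N(h))$, which contains~$h$.  From $G^\circ \le N(h)$ we
  see that $D$ centralizes~$G^\circ$.  By
  Proposition~\ref{prop:class-two}, the second centre $\Zent_2(D)$
  lies in~$G^\circ$.  Hence $\Zent_2(D) = \Zent(D)$, and (Z) forces
  $D = \Zent(D) \le G^\circ$.  Thus $U \le G^\circ$, and the open
  subgroup $U = \Cen_G(G^\circ)$ is abelian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sabbagh}]
  Let $G$ be a finitely generated pseudofinite pro-$p$ group.
  Property (M) holds for every~$n$.  We verify (Z) for every~$n$.  As
  definable quotients of $G$ are pseudofinite, we may assume that
  $B = 1$ and $A \ne 1$.

  Wilson~\cite[Theorem~1]{Wi06} proved that a finite group is soluble
  if and only if no non-trivial element $g$ is a product of $56$
  commutators of pairs of conjugates of~$g$.  In a finite group with
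  this first-order property, every non-trivial normal subgroup
  therefore contains an element $a \ne 1$ that commutes with its
  conjugates.  Pro-$p$ groups have Wilson's property, so $A$ contains
  such an element~$a$.  The $p$-power map on the non-trivial abelian
  pro-$p$ group $A \cap \Zent(N(a))$ is not surjective.  By
  pseudofiniteness, its kernel $W$ is non-trivial.

  Since $G$ is a pro-$p$ group, $[[W,g],g] = [W,g]$ holds only if $g$
  centralizes~$W$.  Suppose that a non-trivial elementary abelian
  normal $p$-subgroup of a finite group has this property.  By coprime
  action it is centralized by all $p'$-elements.  So the group acts on
  it as a $p$-group and fixes a non-trivial element.  Transferring
  this implication to $G$, we get $W \cap \Zent(G) \ne 1$, which
  proves~(Z).

  By the preceding proof, $G$ has an abelian open normal
  subgroup~$U$.  As $U$ is finitely generated, the abelian open normal
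  subgroup $E = \Zent(\Cen_G(U))$ is definable.  For large $m$ the
  definable subgroup $E^{p^m}$ is open and torsion-free.  By (Z) it is
  trivial.
\end{proof}

\section{Detecting powerful sections in groups of finite
  rank} \label{sec:powerful}

We call a pro-$p$ group \emph{strongly powerful} if every commutator
$[x,y]$ in it is the $p^2$th power of one of its elements.  This is a
first-order property.  It holds in abelian groups, and for every $p$
it implies that the group is powerful.  In a finitely generated
powerful pro-$p$ group the $p^k$th powers form a subgroup, and the
rank is finite \cite[Theorems~3.6 and~3.8]{DDMS99}.

We begin with a simple observation; for sharper results of this kind
see~\cite{GoJa04}.

\begin{lem} \label{lem:small} Every pro-$p$ group $G$ of finite rank
  has an open normal subgroup $V_0$ such that all
  $U \trianglelefteq_\mathrm{c} G$ with $U \le V_0$ are strongly
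  powerful.
\end{lem}

\begin{proof}
  The order of a finite $p$-group is bounded in terms of its rank and
  exponent \cite[Theorem~2.13 and Corollary~2.8]{DDMS99}.  So the
  subgroups $\Cen_G(U/U^{p^2})$, for $U \trianglelefteq_\mathrm{c} G$,
  have bounded index, and their intersection $V_0$ is open.  If
  $U \le V_0$, then $[U,U] \le U^{p^2}$.  Thus $U$ is powerful, and
  $U^{p^2}$ consists of $p^2$th powers.
\end{proof}

Our task is thus to define small open normal subgroups.  We do this
first for groups acting on an abelian normal subgroup.  For any
pro-$p$ group $G$, any abelian $A \trianglelefteq_\mathrm{c} G$ and
$e,f \in G$, put
\begin{gather*}
  B_A(e,f) = \{ a \in A \mid [a,e^x] \in [A,f^x] \text{ for all } x
  \in G \}, \\
  U_A(e,f) = \Cen_G \big( A/B_A(e,f) \big), \qquad M_A(e) = \Cen_G
  \big( A/(A \cap N(e)) \big).
\end{gather*}
These are closed normal subgroups, definable in terms of $A$, $e$
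and~$f$, and $M_A(e) \le U_A(e,f)$.

\begin{prop} \label{prop:linear} Let $G$ be a pro-$p$ group of finite
  rank, let $A \trianglelefteq_\mathrm{c} G$ be abelian and let
  $e \in \Cen_G(A/A^{p^2})$.  Then there is $f \in G$ such that
  $U_A(e,f)$ is open and $U_A(e,f)/M_A(e)$ is strongly powerful.
\end{prop}

\begin{proof}
  Write the finitely generated $\Z_p$-module $A$ additively.  If $g$
  centralizes $A/p^2A$, then $1 + g + \dots + g^{p-1}$ acts on
  $A/p^2A$ as multiplication by~$p$.  By Nakayama's lemma its image on
  $A$ is~$pA$.  Hence $[A,g^p] = p[A,g]$, and by induction
  $[A,g^{p^n}] = p^n[A,g]$.  This applies to every conjugate $g$
  of~$e$.

  Consequently the subgroups $B_A(e,e^{p^n})$ contain $p^nA$ and form
  a descending chain with intersection $A \cap N(e)$.  So the
  subgroups $U_A(e,e^{p^n})$ are open and descend to $M_A(e)$.  By
  compactness and Lemma~\ref{lem:small}, applied to $G/M_A(e)$, we can
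  take $f = e^{p^n}$ for large~$n$.
\end{proof}

Semisimple groups call for a different construction.  For a closed
subset $X \ne \varnothing$ of a pro-$p$ group~$H$, put
\[
  \St(X) = \{ g \in H \mid g^h X = X \text{ for all } h \in H \}.
\]
This is a closed normal subgroup contained in $XX^{-1}$, and it is
open if $X$ is open.  For $t,a \in H$ let $Q(t,a) = L\Cen_H(a^L)$,
where $L = \Cen_H(t)$; this is a closed subgroup.  We let
$\mathcal{S}(H)$ be the definable family consisting of the subgroups
\[
  \St \big( a^H b^H \big) \qquad \text{and} \qquad \St \big(
  t^{Q(t,a)} \, Q(t,b) \big), \qquad \text{for } a,b,t \in H.
\]

We use the Lie theory in \cite[Chapters~4 and~9]{DDMS99}.  A pro-$p$
group $H$ of finite rank acts on its $\Q_p$-Lie algebra, and $\exp$
maps a suitable invariant lattice bijectively and equivariantly onto a
uniform open normal subgroup.  We call the elements of this lattice
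\emph{small}.  For small $Y$, the centralizer of $\exp Y$ in $H$ is
the stabilizer of~$Y$.  A simple $\Q_p$-Lie algebra is
\emph{isotropic} if it has a proper parabolic subalgebra.  By Kneser's
theorem \cite[Theorem~6.5]{PlRa94}, an anisotropic one is the algebra
$\fk{sl}_1(D)$ of elements of reduced trace zero in a central division
algebra $D$ over a finite extension of~$\Q_p$.

\begin{prop} \label{prop:semisimple} Let $\fk{s}$ be a semisimple
  $\Q_p$-Lie algebra whose simple ideals are all anisotropic or all
  isotropic.  Let $H$ be an open pro-$p$ subgroup of $\Aut(\fk{s})$.
  Then $\mathcal{S}(H)$ has a member which is open and strongly
  powerful.
\end{prop}

\begin{proof}
  The Lie algebra of $H$ is~$\fk{s}$.  Let $V_0 \le H$ be as in
  Lemma~\ref{lem:small}.  It suffices to find an open member of
  $\mathcal{S}(H)$ inside~$V_0$.

  \medskip

  \noindent \emph{The anisotropic case.}  Consider a simple ideal
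  $\fk{sl}_1(D)$, where $D$ has centre~$F$.  Call a non-zero element
  $Y$ of it \emph{unramified} if $F(Y)/F$ is unramified, and
  \emph{ramified} otherwise.  The eigenvalues of the $F$-linear map
  $\ad Y$ are the differences of the Galois conjugates of~$Y$.  Since
  $Y$ has trace zero, they generate the normal closure of $F(Y)/F$.
  An isomorphism between simple ideals is semilinear over their
  centroids~$F$.  Hence automorphisms of $\fk{s}$ preserve both kinds
  of elements.

  Each $D$ has an unramified and a totally ramified maximal subfield,
  and both have generators of trace zero.  Choose small
  $Y_1, Y_2 \in \fk{s}$ whose components generate such subfields,
  unramified for $Y_1$ and totally ramified for~$Y_2$.  After scaling,
  $a = \exp Y_1$ and $b = \exp Y_2$ lie in~$V_0$.  Let $a' \in a^H$
  and $b' \in b^H$.  The non-zero components of a vector fixed by $a'$
  are unramified, and those of a vector fixed by $b'$ are ramified.
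  So $a'$ and $b'$ have no common fixed vector other than~$0$.  Taking
  orthogonal complements for the Killing form, we get
  \[
    (1 - \Ad {a'}^{-1})\fk{s} + (\Ad b' - 1)\fk{s} = \fk{s}.
  \]
  The left-hand side is the image of the differential at $(1,1)$ of
  the map $(x,y) \mapsto {a'}^{-1} {a'}^{\,x} \, {b'}^{\,y} {b'}^{-1}$.
  Thus $(x,y) \mapsto a^x b^y$ is a submersion at every point of
  $H \times H$.  Its image $X$ is an open subset of~$V_0$, and
  $\St(X)$ is as required.

  \medskip

  \noindent \emph{The isotropic case.}  In each simple ideal
  $\fk{s}_i$ choose a maximal proper parabolic subalgebra
  $\fk{p}_i^+$.  It is the non-negative part of a $\Z$-grading of
  $\fk{s}_i$ by the eigenspaces of $\ad T_i$, for some
  $T_i \in \fk{s}_i$; see \cite[Section~15.1]{Sp98}.  The non-positive
  part $\fk{p}_i^-$ is an opposite parabolic subalgebra.  Both are
  maximal subalgebras, because a subalgebra containing a parabolic one
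  is parabolic.  Put $T = \sum_i T_i$ and
  $\fk{p}^\pm = \bigoplus_i \fk{p}_i^\pm = \fk{l} \oplus \fk{u}^\pm$,
  where $\fk{u}^-$, $\fk{l}$, $\fk{u}^+$ are the parts of $\fk{s}$ of
  negative, zero and positive degree.

  Let $t = \exp(p^nT)$, with $n$ large.  Then $L = \Cen_H(t)$ is the
  stabilizer of~$T$ and has Lie algebra~$\fk{l}$.  Choose small
  elements $Y^+$ and $Y^-$ whose components in each $\fk{s}_i$ are
  non-zero and of highest, respectively lowest, degree.  Put
  $Q^\pm = Q(t,\exp Y^\pm)$.  These groups do not depend on~$n$.

  We claim that the Lie algebra $\fk{q}$ of $Q^+$ is $\fk{p}^+$.  The
  span $\fk{v}$ of the $L$-orbit of $Y^+$ lies in the sum of the
  highest-degree parts of the~$\fk{s}_i$.  So $\fk{u}^+$ centralizes
  $\fk{v}$, and $\fk{q} \supseteq \fk{p}^+$.  As $\fk{q}$ contains
  $\fk{l}$ and is invariant under each $\ad T_i$, it is the sum of its
  intersections with the~$\fk{s}_i$.  Also $\fk{q}$
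  normalizes~$\fk{v}$.  If $\fk{q}$ contained $\fk{s}_i$, the
  projection of $\fk{v}$ to $\fk{s}_i$ would be a non-zero proper
  ideal.  So the claim follows from the maximality of the
  $\fk{p}_i^+$.  In the same way, $Q^-$ has Lie algebra~$\fk{p}^-$.

  We have $(1 - \Ad t^{-1})\fk{p}^- = \fk{u}^-$.  The group $Q^-$
  preserves $\fk{p}^-$ and its orthogonal complement~$\fk{u}^-$.
  Hence, for every $t' \in t^{Q^-}$,
  \[
    (1 - \Ad {t'}^{-1})\fk{p}^- + \fk{p}^+ = \fk{u}^- + \fk{p}^+ =
    \fk{s}.
  \]
  Thus $Q^- \times Q^+ \to H$, $(x,y) \mapsto t^x y$ is a submersion
  at every point, and its image $X$ is open.

  It remains to arrange that $\St(X) \le V_0$.  The Lie algebra of the
  normal core of $Q^+$ is an ideal contained in $\fk{p}^+$, hence
  zero.  So the core is finite.  It then centralizes an open subgroup
  of~$H$, acts trivially on~$\fk{s}$, and is trivial.  By compactness
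  there is $V \trianglelefteq_\mathrm{o} H$ such that the core of
  $VQ^+$ lies in~$V_0$.  For large $n$ we have $t \in V$.  Then
  $X \subseteq VQ^+$ and $\St(X) \le V_0$.
\end{proof}

The last result of this section shows that three parameters reduce a
general group of finite rank to the situations just considered.

\begin{prop} \label{prop:three} Let $G$ be a pro-$p$ group of finite
  rank.  There are $b, s_1, s_2 \in G$ such that
  \begin{enumerate}
  \item[(i)] $\langle b^G \rangle$ is nilpotent of class at most~$2$;
  \item[(ii)] for $i \in \{1,2\}$, the family $\mathcal{S}(G/N(s_i))$
    has a member which is open and strongly powerful;
  \item[(iii)] the second derived subgroup $R''$ of
    $R = N(b) \cap N(s_1) \cap N(s_2)$ is finite.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $\fk{g}$ be the Lie algebra of~$G$.  Its $G$-invariant subspaces
  are ideals.  Let $\fk{a}$ be maximal among the $G$-invariant ideals
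  of nilpotency class at most~$2$.  Let $\fk{k}$ be its centralizer in
  $\fk{g}$, and let $\fk{z} = \fk{k} \cap \fk{a}$.  If $\fk{k}/\fk{z}$
  were not semisimple, it would have a non-zero $G$-invariant abelian
  ideal $\fk{d}/\fk{z}$.  Then $\fk{a} + \fk{d}$ would have class at
  most~$2$, contrary to maximality.  Hence
  $\fk{k} = \fk{z} \oplus \fk{s}$, where $\fk{s} = [\fk{k},\fk{k}]$ is
  semisimple and $G$-invariant.

  Write $\fk{s} = \fk{s}^{(1)} \oplus \fk{s}^{(2)}$, collecting the
  anisotropic and the isotropic simple ideals respectively.  Let $s_i$
  be the exponential of a small element of $\fk{s}^{(i)}$ with
  non-zero component in every simple ideal of~$\fk{s}^{(i)}$.  The
  $G$-orbit of this element spans $\fk{s}^{(i)}$.  So $G/N(s_i)$ is
  the image of $G$ in $\Aut(\fk{s}^{(i)})$.  This image is open,
  because all derivations of $\fk{s}^{(i)}$ are inner.
  Proposition~\ref{prop:semisimple} gives~(ii).

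  Let $\Lambda$ be the image of the group algebra $\Q_p[G]$ in
  $\operatorname{End}(\fk{a})$.  Choose a small $X \in \fk{a}$ with
  $\dim \Lambda X$ maximal, and put $b = \exp X$.  The
  Campbell--Hausdorff formula gives~(i).  The usual perturbation
  argument for matrices of maximal rank shows that
  \begin{equation} \label{equ:generic} \lambda \fk{a} \subseteq
    \Lambda X \qquad \text{for all $\lambda \in \Lambda$ with
      $\lambda X = 0$.}
  \end{equation}
  Indeed, let $\lambda_1X, \ldots, \lambda_mX$ be a basis of
  $\Lambda X$ and suppose that $\lambda Y \notin \Lambda X$ for some
  $Y \in \fk{a}$.  For $\varepsilon \ne 0$ close to~$0$, the vectors
  $\lambda_j(X+\varepsilon Y)$ together with
  $\lambda Y = \varepsilon^{-1}\lambda(X+\varepsilon Y)$ are linearly
  independent.  This contradicts the choice of~$X$.

  The group $N(b)$ acts trivially on $\Lambda X$.  By
  \eqref{equ:generic}, applied to $\lambda = g-1$ for $g \in N(b)$, it
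  also acts trivially on $\fk{a}/\Lambda X$.  So $R'$ lies in the
  kernel $J$ of the action of $G$ on $\fk{a} + \fk{s}$.  The Lie
  algebra of $J$ is the centralizer of $\fk{a} + \fk{s}$, which
  is~$\fk{z}$.  As $\fk{z} \subseteq \fk{a}$, the group $J$ acts
  trivially on its own Lie algebra, and so $\Zent(J)$ is open in~$J$.
  By Schur's theorem $J'$ is finite, and (iii) follows.
\end{proof}

\section{Finite axiomatizability of analyticity} \label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\Sigma$ be the set of sentences that are true in all pro-$p$
  groups of finite rank.  Let $G$ be a finitely generated pro-$p$
  group satisfying~$\Sigma$.  We prove that $G$ has finite rank,
  writing `by transfer' whenever we use a member of~$\Sigma$.

  All the sections to which transfer is applied come from one finite
  list of formulas, independent of~$G$.  These formulas are built by
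  the operations in Example~\ref{ex:envelope} and
  Section~\ref{sec:powerful} and by forming sets of powers.  Under the
  stated first-order side conditions, they define closed normal
  subgroups in every pro-$p$ group.  So the proof uses a fixed finite
  subset of~$\Sigma$, and we take $\sigma_p$ to be its conjunction.
  Since finite rank is inherited by quotients, each step may also be
  applied in a definable quotient of~$G$.

  \medskip

  \noindent \emph{Step 1.}  \emph{If $W$ is a definable abelian normal
    section of exponent dividing~$p^2$, then $\Cen_G(W)$ is open.}

  In a group of finite rank, such a section is finite.  So, by
  transfer, $G/\Cen_G(W)$ satisfies $\theta_p$ and $W$ satisfies
  condition $(*)$ of Lemma~\ref{lem:virt-ab}.  By
  Theorem~\ref{thm:finite}, the group $G/\Cen_G(W)$ is virtually
  abelian.  Now Lemma~\ref{lem:virt-ab} applies.

  \medskip

  \noindent \emph{Step 2.}  \emph{Let $M \le U$ be definable closed
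    normal subgroups.  If $G/U$ has finite rank and $U/M$ is strongly
    powerful, then $G/M$ has finite rank.}

  We may assume that $M = 1$.  By transfer, the $p$th powers in $U$
  form a subgroup.  It is closed and contains all commutators, so it
  is the Frattini subgroup~$\Phi(U)$.  By Step~1, all $G$-orbits in
  $U/\Phi(U)$ are finite.  Pro-$p$ groups of finite rank are finitely
  presented \cite[Chapter~4]{DDMS99}.  As $G$ is finitely generated,
  $U$ is therefore generated by finitely many conjugacy classes
  of~$G$.  Hence $U/\Phi(U)$ is finite.  So $U$ is finitely generated
  and powerful, and thus of finite rank.  It follows that $G$ has
  finite rank.

  \medskip

  \noindent \emph{Step 3.}  \emph{If $A \trianglelefteq_\mathrm{c} G$
    is definable and abelian, then $G/\Cen_G(A)$ has finite rank.}

  By Step~1, the subgroup $U = \Cen_G(A/A^{p^2})$ is open.  By
  transfer of Proposition~\ref{prop:linear}, for every $e \in U$ there
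  is $f \in G$ such that $G/U_A(e,f)$ satisfies $\theta_p$ and
  $U_A(e,f)/M_A(e)$ is strongly powerful.  By Theorem~\ref{thm:finite}
  and Step~2, the group $G/M_A(e)$ has finite rank for every
  $e \in U$.

  Let $e_1, \ldots, e_m$ generate~$U$.  Then $G/M$ has finite rank,
  where
  \[
    M = M_A(e_1) \cap \dots \cap M_A(e_m) = \Cen_G \big( A/\Cen_A(U)
    \big).
  \]
  The right-hand side defines $M$ by a formula independent of~$m$.
  The group $M \cap U$ centralizes $\Cen_A(U)$ and $A/\Cen_A(U)$, so
  $(M \cap U)/\Cen_G(A)$ is abelian.  Another application of Step~2
  proves the claim.

  \medskip

  \noindent \emph{Step 4.}  \emph{If $\langle b^G \rangle$ has class
    at most~$2$, then $G/N(b)$ has finite rank.}

  Let $A$ be the definable subgroup of class at most $2$
  containing~$b$ from Example~\ref{ex:envelope}.  Put
  $S = \Cen_G(\Zent(A)) \cap \Cen_G(A/\Zent(A))$.  By Step~3, applied
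  in $G$ and in $G/\Zent(A)$, the group $G/S$ has finite rank.  As
  $S/\Cen_G(A)$ is abelian, Step~2 shows that $G/\Cen_G(A)$ has finite
  rank.  Finally, $\Cen_G(A) \le N(b)$.

  \medskip

  \noindent \emph{Step 5.}  We transfer Proposition~\ref{prop:three}.
  There are $b,s_1,s_2 \in G$ with the following properties.
  \begin{itemize}
  \item[$\circ$] The group $\langle b^G \rangle$ has class at
    most~$2$.
  \item[$\circ$] For $i \in \{1,2\}$, the family
    $\mathcal{S}(G/N(s_i))$ has a strongly powerful member
    $U_i/N(s_i)$ with $G/U_i \models \theta_p$.
  \item[$\circ$] For $R = N(b) \cap N(s_1) \cap N(s_2)$ we have
    $G/\Cen_G(R'') \models \theta_p$.
  \end{itemize}
  Here $\Cen_G(R'')$ is definable, as the centralizer of all
  $[[r_1,r_2],[r_3,r_4]]$ with $r_1,\ldots,r_4 \in R$.

  By Theorem~\ref{thm:finite} and Steps~2 and~4, the quotients of $G$
  by $N(b)$, $N(s_1)$, $N(s_2)$ and $\Cen_G(R'')$ have finite rank.
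  Hence so does $G/R_1$, where $R_1 = R \cap \Cen_G(R'')$.  Put
  $R_3 = \Zent(R_1)$.  Then $R_1'' \le R_3$, so $R_1/R_3$ is
  metabelian.  Within $R_1/R_3$, let $R_2/R_3$ be the centre of the
  centralizer of the derived subgroup.  It contains that derived
  subgroup.  Thus
  \[
    R_1 \ge R_2 \ge R_3 \ge 1
  \]
  is a series of definable closed normal subgroups of $G$ with abelian
  factors.  Three applications of Step~2 show that $G$ has finite
  rank.
\end{proof}

We close by showing that the sentence must vary with the prime, even
if the number of generators is bounded.  For a prescribed value of the
rank, the analogous fact is proved in~\cite[Section~3]{CoKl24}.

\begin{prop} \label{prop:primes} Let $\sigma$ be an $\Lgp$-sentence.
  There are only finitely many primes $p$ such that the $3$-generator
  pro-$p$ groups satisfying $\sigma$ are precisely those of finite
  rank.
\end{prop}

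\begin{proof}
  For a local ring $R$ with maximal ideal $\fk{m}$, the kernel $G(R)$
  of $\mathrm{SL}_2(R) \to \mathrm{SL}_2(R/\fk{m})$ is interpreted in
  $R$ by formulas independent of~$R$.  By the theorem of Ax and
  Kochen~\cite{AxKo65}, a sentence in the language of rings has the
  same truth value in $\Z_p$ and in $\F_p[\![t]\!]$ for almost
  all~$p$.  So $\sigma$ has the same truth value in $G(\Z_p)$ and in
  $G(\F_p[\![t]\!])$ for almost all~$p$.  For odd $p$, both are
  $3$-generator pro-$p$ groups.  The first is $p$-adic analytic.  The
  second has infinite rank, as it contains an infinite elementary
  abelian subgroup.
\end{proof}

\end{document}
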